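\documentclass[final]{siamltex}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\UD}{\mathbb{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The region of stable reconstruction for the truncated X-ray transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the X-ray transform of a function supported in a convex set $\Omega\subset\R^n$, measured only on the lines that meet a convex field of view $D$. For every $n\ge2$ we show that the points of $\Omega$ at which reconstruction is Lipschitz stable are exactly those in the convex hull of $D\setminus\Omega$. There the stability constant depends only on the radius of $D$. At any other point a H\"older estimate can hold only with an exponent bounded away from $1$, whatever finite-order norms are used.

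The hull can be much larger than the region reached by inverting Hilbert transforms along lines. We reach all of it by explicit inversion formulas, in which the line is replaced by a rational curve of degree at most $n+1$. The same alternative holds for non-convex supports, where we characterize the stable points by analytic discs. We conclude with examples, among them a three-dimensional problem that is stable although every planar section of it through the given point is unstable.
\end{abstract}

\section{Introduction}\label{intro}
A CT scanner whose detector is too small for the object records only the rays that cross a certain convex region, the \textit{field of view} (FOV). Filtered back-projection (FBP) then fails everywhere, because its filter is not local \cite{nat}. Part of the object can often still be recovered exactly and stably. A central question of limited data tomography is which part.

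Two methods give sufficient conditions. The \textit{virtual fan-beam} method \cite{ndck,cngr} uses points from which the object is seen without truncation. \textit{Differentiated back-projection} (DBP) \cite{gg,ncp,zp,pnc} computes, inside the FOV, the Hilbert transform of the object along a line. If the whole chord that the line cuts from the object lies in the FOV, Tricomi's formula \cite{tricomi} finishes the reconstruction. The two methods reach different regions, and the determination of the largest possible region was pointed out as an open question in \cite{cgdmo}; see also the survey \cite{cd}.

If only one end of the chord lies in the FOV, DBP leads to the truncated Hilbert transform \textit{with overlap}. This operator is injective \cite{dnck}. Al-Aifari and Katsevich \cite{ak} found its singular value decomposition and showed that its inversion is ill-posed. Singular value asymptotics \cite{adk1}, H\"older estimates on the overlap \cite{adk2} and logarithmic estimates on the whole chord \cite{aps} followed. These results treat one line at a time. They do not tell whether the ill-posedness belongs to the tomographic problem or only to its reduction to lines. Microlocal analysis does not decide this either, since all singularities inside the FOV are visible \cite{quinto}. For a FOV lying inside a convex planar object, the question of uniqueness was recently settled by H\"agg \cite{hagg}.

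In this paper we settle the question of stability. Let $n\ge2$, let $\Omega\subset\R^n$ be bounded and open, and let $D$ be a compact convex set with non-empty interior, contained in a closed ball of radius $R$. Objects are real-valued functions $f\in C_c^\infty(\Omega)$.

\begin{definition}
The X-ray transform of $f$ is
\[
Xf(p,\theta)=\int_\R f(p+t\theta)\,dt,\qquad p\in\R^n,\ \theta\in S^{n-1}.
\]
The truncated X-ray transform $X_Df$ is its restriction to $D\times S^{n-1}$.
\end{definition}

The Hessian $\nabla_p^2Xf(p,\theta)$ depends only on the line $L=p+\R\theta$, and it annihilates $\theta$. We denote it by $M_f(L)$. We write $\|\nabla^2X_Df\|_\infty$ for the maximum of the operator norm of $M_f(L)$ over the lines that meet $D$.

\begin{definition}\label{def:stable}
A point $x\in\Omega$ is \emph{stable} if there are $C$ and $k$ such that $|f(x)|\le C\|X_Df\|_{C^k}$ for all $f\in C_c^\infty(\Omega)$. It is \emph{strongly unstable} if there are a ball $B$ centered at $x$, numbers $0<q<1<A$ and functions $f_m\in C_c^\infty(\Omega)$ such that, for all $m\ge1$ and $k\ge0$,
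\begin{equation}\label{unstable}
f_m\ge1\ \text{ on }B,\qquad \|X_Df_m\|_{C^k}\le C_kq^m,\qquad \|f_m\|_{C^k}\le C_kA^m.
\end{equation}
\end{definition}

At a strongly unstable point, a bound for $|f(x)|$, or even for the mean of $f$ over $B$, by $C\|X_Df\|_{C^k}^\alpha\|f\|_{C^k}^{1-\alpha}$ forces $\alpha\le\log A/\log(A/q)<1$, for every $k$.

The main result of this paper (Theorem \ref{main}) is that for convex $\Omega$ the stable points are exactly the points of $\Omega$ that lie in
\[
S:=\conv(D\setminus\Omega).
\]
At these points we prove
\begin{equation}\label{est}
|f(x)|\le\frac R\pi\,\|\nabla^2X_Df\|_\infty\qquad\text{for all }f\in C_c^\infty(\Omega),
\end{equation}
and we give an inversion formula. All other points of $\Omega$ are strongly unstable. For arbitrary $\Omega$ it remains true that every point either satisfies \eqref{est} or is strongly unstable, and we give a geometric criterion that decides between the two (Theorem \ref{general}).

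The answer to the question above therefore depends on the geometry. For two overlapping discs, the points of $S\cap\Omega$ are those reached by Tricomi's formula. The loss of Lipschitz stability seen in \cite{ak,adk2} is then a property of the data, and no algorithm removes it. On the other hand, if $D$ is a simplex inscribed in a ball $\Omega$, then all of $D\cap\Omega$ is stable, although no chord of $\Omega$ through an interior point of $D$ lies in $D$.

The idea is to view Tricomi's formula as the solution of a boundary value problem on a complexified line. We extend $f$ to a function $Ef$ on $\C^n$ whose complex Hessian is given by the X-ray data. The complexified line can then be replaced by any analytic disc that uses only measured lines and has its boundary outside the object. The operator $E$ and the formula for its complex Hessian come from Cohen's work on the fractal uncertainty principle \cite{cohen}. We are not aware of an earlier use of them in tomography. Complex function algebras appear in a different way, on the space of lines, in \cite{hagg}.

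In Section \ref{ext} we introduce $E$ and derive inversion formulas from analytic discs. In Section \ref{curves} we construct a disc through every point of $S\cap\Omega$. Section \ref{inst} proves instability outside $S$, and Section \ref{nonconvex} treats arbitrary supports. We close with examples in Section \ref{examples}.

\section{Introducing a complex extension}\label{ext}
In this section $\Omega$ need not be convex. To $z=x+iy\in\C^n$ we associate the real line $L_z=x+\R y$, which reduces to a point when $y=0$. For a convex set $G\subset\R^n$ we put
\[
T(G)=\{z\in\C^n:\ L_z\cap G\ne\emptyset\}.
\]

\begin{lemma}\label{tube}
{\rm(a)} If $G$ is open and convex, then $T(G)$ is a pseudoconvex domain that is invariant under complex conjugation.

{\rm(b)} If $W=(W_0,W')\in\C\times\C^n$ and $\Im W=\rho\,(1,p)$ with $\rho>0$ and $p\in G$, then $W'/W_0\in T(G)$.
\end{lemma}
\begin{proof}
(a) Openness and invariance are clear. The segment from $z$ to a point of $L_z\cap G$ stays in $T(G)$, so $T(G)$ is connected. If $z\notin T(G)$, there is a real affine function $\ell$ that vanishes on $L_z$ and is positive on $G$. Since $\ell(z')=0$ holds exactly when $\ell$ vanishes on $L_{z'}$, the function $1/\ell$ is holomorphic on $T(G)$ and has a pole at $z$. Hence $T(G)$ is a domain of holomorphy.

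(b) The vector $v=W'-W_0p$ is real, $W'/W_0=p+v/W_0$, and $1/W_0$ is not real. Thus $L_{W'/W_0}=p+\R v$.
\end{proof}

Following \cite{cohen}, we define for real $u\in C_c^\infty(\R^n)$
\begin{equation}\label{E}
Eu(x+iy)=\frac1\pi\int_\R u(x+ty)\,\frac{dt}{1+t^2}.
\end{equation}
This function is bounded and continuous on $\C^n$, smooth off $\R^n$, and equal to $u$ on $\R^n$. It also tends to $0$ as $|z|\to\infty$. Indeed, if $|y|\ge|z|^{1/2}$, the integrand is supported in an interval of length $O(|z|^{-1/2})$. Otherwise it is supported where $|t|\ge\frac12|z|^{1/2}$, once $|z|$ is large. We set $Eu(\infty)=0$.

\begin{lemma}\label{levi}
For $z=x+iy$ with $y\ne0$,
\begin{equation}\label{hess}
\frac{\partial^2Eu}{\partial z_j\,\partial\bar z_k}(z)=\frac{M_u(L_z)_{jk}}{4\pi|y|}.
\end{equation}
If $G$ is open and convex and $M_u(L)$ is positive semidefinite for all lines $L$ that meet $G$, then $Eu$ is plurisubharmonic on $T(G)$.
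\end{lemma}
\begin{proof}
On $u(x+ty)$ the operators $\partial/\partial z_j$ and $\partial/\partial\bar z_k$ act as $\frac12(1-it)\partial_j$ and $\frac12(1+it)\partial_k$. The factor $1+t^2$ cancels the denominator in \eqref{E}, which gives \eqref{hess}.

Under the stated assumption, $Eu$ is thus plurisubharmonic on $T(G)\setminus\R^n$. A complex line whose direction is not a complex multiple of a real vector contains at most one real point. Isolated points are removable for continuous subharmonic functions, so $Eu$ is subharmonic on the part of such a line that lies in $T(G)$. These directions are dense because $n\ge2$. By continuity, the sub-mean value inequality holds in all directions.
\end{proof}

The next lemma reduces an arbitrary object to this situation.

\begin{lemma}\label{barrier}
Let $f\in C_c^\infty(\Omega)$, $\epsilon>\|\nabla^2X_Df\|_\infty$ and $R'>R$. There are an open convex set $G\supset D$ and a function $b\in C_c^\infty(\R^n)$ with $0\le b\le R'/\pi$ such that $E(-b)$ and $E(\pm f-\epsilon b)$ are plurisubharmonic on $T(G)$.
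\end{lemma}
\begin{proof}
We may assume $D\subset\overline{B(0,R)}$. Let $b_0(y)=\pi^{-1}(R'^2-|y|^2)_+^{1/2}$. On the lines that meet $B(0,R')$,
\[
Xb_0(p,\theta)=\tfrac12\big(R'^2-|p|^2+(p\cdot\theta)^2\big).
\]
Let $b$ be the convolution of $b_0$ with a non-negative mollifier of radius $r=(R'-R)/2$. Then $M_b(L)=-(I-\theta\theta^T)$ whenever $L$ has direction $\theta$ and meets $B(0,R+r)$. Choose a convex neighborhood $G\subset B(0,R+r)$ of $D$ so small that $\|M_f(L)\|\le\epsilon$ on the lines meeting $G$. Since $M_f(L)$ is symmetric and annihilates $\theta$, the matrices $\pm M_f(L)+\epsilon(I-\theta\theta^T)$ are positive semidefinite. Now apply Lemma \ref{levi}.
\end{proof}

Let $\UD$ denote the open unit disc in $\C$.

\begin{definition}
An \emph{admissible disc} at $x\in\R^n$ is a $\C^n$-valued rational function $\gamma$ without poles in $\UD$ such that
\[
\gamma(0)=x,\qquad\gamma(\UD)\subset T(D),\qquad\gamma(\partial\UD)\subset(\R^n\setminus\Omega)\cup\{\infty\}.
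\]
\end{definition}

\begin{proposition}\label{disc}
If there is an admissible disc $\gamma$ at $x$, then \eqref{est} holds. If in addition $\gamma(\tau)\notin\R^n$ for $0<|\tau|<1$, then
\begin{equation}\label{inv}
f(x)=\frac1{2\pi^2}\int_\UD\frac{\overline{\gamma'(\tau)}^{\,T}M_f(L_{\gamma(\tau)})\,\gamma'(\tau)}{|\Im\gamma(\tau)|}\,\log|\tau|\,dA(\tau).
\end{equation}
The integral converges absolutely and involves only lines that meet $D$.
\end{proposition}
\begin{proof}
Take $\epsilon$, $R'$ and $b$ as in Lemma \ref{barrier}. The functions $E(\pm f-\epsilon b)\circ\gamma$ are continuous on $\overline\UD$ and subharmonic in $\UD$. They are non-positive on $\partial\UD$, because $f=0$ outside $\Omega$ and $b\ge0$. By the maximum principle, $\pm f(x)\le\epsilon b(x)\le\epsilon R'/\pi$. Letting $\epsilon$ and $R'$ decrease to their lower bounds gives \eqref{est}.

Under the additional assumption, $E(f-\epsilon b)\circ\gamma$ and $E(-\epsilon b)\circ\gamma$ are smooth in $\UD\setminus\{0\}$. They are bounded, so their Riesz measures have no atom at $0$. We write the Poisson--Jensen formula at $0$ for each of them and subtract. Since $Ef\circ\gamma$ vanishes on $\partial\UD$, we obtain the absolutely convergent integral
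\[
f(x)=\frac1{2\pi}\int_\UD\Delta(Ef\circ\gamma)\,\log|\tau|\,dA.
\]
By the chain rule and \eqref{hess}, this is \eqref{inv}.
\end{proof}

In the plane, the inversion can be written as a correction to ordinary FBP. Let $\mathcal Rf(\omega,s)$ be the integral of $f$ over the line $\{\omega\cdot y=s\}$, and let $\Lambda$ be the Fourier multiplier $|\sigma|$ in the variable $s$. For real $g\in C_c^\infty(S^1\times\R)$, the FBP image is
\[
f_g(y)=\frac1{4\pi}\int_{S^1}(\Lambda g)(\omega,\omega\cdot y)\,d\omega.
\]
We recall that $f_{\mathcal Rf}=f$ \cite{nat}.

\begin{proposition}\label{fbp}
Let $n=2$, let $\gamma$ be an admissible disc at $x$, and let $g$ agree with $\mathcal Rf$ on the lines that meet $D$. Then
\begin{equation}\label{corr}
f(x)=f_g(x)-\frac1{2\pi}\int_0^{2\pi}f_g\big(\gamma(e^{i\vartheta})\big)\,d\vartheta.
\end{equation}
\end{proposition}
\begin{proof}
Fix $\omega$. The function $k=(\mathcal Rf-g)(\omega,\cdot)$ vanishes on the interval $I=\omega\cdot D$. The formula
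\[
\phi(\zeta)=\Re\frac1\pi\int_\R\frac{k'(s)}{\zeta-s}\,ds
\]
extends $\Lambda k$ to a bounded continuous function on $\C$, which is harmonic off the support of $k$. If $\tau\in\UD$ and $\omega\cdot\gamma(\tau)$ is real, then $\omega\cdot y$ takes this value on all of $L_{\gamma(\tau)}$, so the value lies in $I$. If $\omega\cdot\gamma$ is not constant, it is an open map and therefore also omits the endpoints of $I$. In every case $\phi(\omega\cdot\gamma)$ is bounded and harmonic in $\UD$. Its value at $0$ is thus the mean of its boundary values.

Integrating over $\omega$, we find that $(f-f_g)(x)$ is the mean of $f-f_g$ over $\gamma(\partial\UD)$. Since $f$ vanishes there, \eqref{corr} follows.
\end{proof}

\section{Inversion of $X_D$ along rational curves}\label{curves}
In this section $\Omega$ is convex. We show that there is an admissible disc at every point $x\in S\cap\Omega$. Write
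\[
x=\sum_{k=1}^N\lambda_ka_k,\qquad a_k\in D\setminus\Omega,\quad\lambda_k>0,\quad\sum_k\lambda_k=1,
\]
with $N$ as small as possible. As in Carath\'eodory's theorem, the $a_k$ are then affinely independent, and $2\le N\le n+1$. Choose affine functions $m_j$ with $m_j(a_j)=0$, $m_j>0$ on $\Omega$ and $m_j(x)=1$.

For $k\ne j$, the point $(\lambda_ja_j+\lambda_ka_k)/(\lambda_j+\lambda_k)$ of $D$ lies in $\Omega$, since otherwise $N$ could be lowered. Hence $m_j$ is positive at this point, and we get
\begin{equation}\label{kappa}
\kappa_{jk}:=\lambda_km_j(a_k)>0\quad(k\ne j),\qquad\sum_{k\ne j}\kappa_{jk}=1.
\end{equation}

Our curve will pass through the points $a_j$, and it has to do so without entering $\Omega$. This leads to the following equations, which resemble the equilibrium conditions for repelling charges on a circle.

\begin{lemma}\label{angles}
There are angles $\varphi_1<\dots<\varphi_N<\varphi_1+\pi$ and $c\in\R$ such that
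\begin{equation}\label{equil}
F_j:=\sum_{k\ne j}\kappa_{jk}\cot(\varphi_j-\varphi_k)=c,\qquad j=1,\dots,N.
\end{equation}
\end{lemma}
\begin{proof}
Put $\varphi_{j+N}=\varphi_j+\pi$ and read all other indices modulo $N$. The $F_j$ depend only on the gaps $d_j=\varphi_{j+1}-\varphi_j$, which range over the open simplex $d_j>0$, $\sum d_j=\pi$.

Suppose the gaps converge to a boundary point of the simplex. Then there is a $j$ for which $d_j\to0$ while $d_{j-1}$ has a positive limit. In
\[
-F_j=\sum_{k=j+1}^{j+N-1}\kappa_{jk}\cot(\varphi_k-\varphi_j),
\]
all arguments lie in $(0,\pi-d_{j-1}]$, so all terms are bounded below. The first term tends to $+\infty$. Thus $\min_jF_j$ tends to $-\infty$ at the boundary, and it attains a maximum $c$ in the open simplex.

Suppose that $F_k>c$ for some $k$ at a maximum point. A small increase of $\varphi_k$ preserves this inequality and strictly increases every other $F_j$. This contradicts maximality, so all $F_j$ equal $c$.
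\end{proof}

With these angles, and with $\tau_k=e^{2i\varphi_k}$, we define
\begin{equation}\label{gamma}
w_k(\tau)=\lambda_k\Big(c+i\,\frac{\tau_k+\tau}{\tau_k-\tau}\Big),\qquad
\gamma(\tau)=\frac{\sum_kw_k(\tau)\,a_k}{\sum_kw_k(\tau)}.
\end{equation}
This is a rational curve of degree at most $N$.

\begin{proposition}\label{adm}
The map \eqref{gamma} is an admissible disc at $x$. If $N\ge3$, then $\gamma(\tau)\notin\R^n$ for $0<|\tau|<1$.
\end{proposition}
\begin{proof}
Each $w_k$ has positive imaginary part in $\UD$, so $\gamma$ has no poles there. Lemma \ref{tube}(b), applied to $W=\sum_kw_k\,(1,a_k)$, gives $\gamma(\UD)\subset T(D)$. From $w_k(0)=\lambda_k(c+i)$ we get $\gamma(0)=x$.

At $\tau=e^{2i\varphi}$ we have $w_k=\lambda_k(c-\cot(\varphi-\varphi_k))$. Hence $\gamma$ is real on the unit circle, and by \eqref{kappa}
\begin{equation}\label{hj}
m_j(\gamma)\sum_kw_k=c-\sum_{k\ne j}\kappa_{jk}\cot(\varphi-\varphi_k)=:h_j(\varphi).
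\end{equation}
The function $h_j$ is $\pi$-periodic and strictly increasing on $(\varphi_{j-1},\varphi_{j+1})$. By \eqref{equil} it vanishes at $\varphi_j$. Consequently,
\[
h_j(\varphi)>0>h_{j+1}(\varphi)\qquad\text{for }\varphi_j<\varphi<\varphi_{j+1}.
\]
For such $\varphi$, apart from the finitely many zeros of $\sum_kw_k$, the numbers $m_j(\gamma)$ and $m_{j+1}(\gamma)$ have opposite signs. Both $m_j$ and $m_{j+1}$ are positive on $\Omega$, so $\gamma(e^{2i\varphi})\notin\Omega$. By continuity, all of $\partial\UD$ is mapped into the closed set $(\R^n\setminus\Omega)\cup\{\infty\}$.

Finally, let $0<|\tau|<1$ and suppose that $\gamma(\tau)$ is real. By affine independence, its barycentric coordinates $w_k/\sum_lw_l$ are real. Hence the numbers $w_k/\lambda_k$ lie on one line in $\C$. They are also the images of the distinct points $\tau/\tau_k$ of the circle $|\zeta|=|\tau|$ under the M\"obius map $c+i(1+\zeta)/(1-\zeta)$. Thus they are $N$ distinct points of a proper circle, which forces $N\le2$.
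\end{proof}

If $N=2$, the chord of $\Omega$ on the line through $a_1$ and $a_2$ lies in $D$. This is the classical case, in which DBP and Tricomi's formula apply. Combining Propositions \ref{disc}, \ref{fbp} and \ref{adm}, we obtain the following.

\begin{theorem}\label{positive}
Let $\Omega$ be convex and $x\in S\cap\Omega$. Then \eqref{est} holds. If $x$ lies on no segment with both ends in $D\setminus\Omega$, then $f(x)$ is given by \eqref{inv} with the curve \eqref{gamma}. For $n=2$, formula \eqref{corr} holds with this curve at every $x\in S\cap\Omega$.
\end{theorem}

In the plane we can compare the error directly with that of FBP.

\begin{corollary}
Let $n=2$, let $\Omega$ be convex, and let $x\in\Omega$ lie in the convex hull of $D^\circ\setminus\overline\Omega$. There is an $r>0$ such that, for all $f$ and $g$ as in Proposition \ref{fbp},
\[
\|f\|_{L^2(B(x,r))}\le2\,\|f_g\|_{L^2(\R^2)}.
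\]
\end{corollary}
\begin{proof}
For small $r$, the point $x$ lies in $\conv(D'\setminus\Omega')$, where $\Omega'=\Omega+B(0,r)$ and $D'=\{y:B(y,r)\subset D\}$. Proposition \ref{adm} gives an admissible disc $\gamma$ at $x$ for $\Omega'$ and $D'$. For real $|v|<r$, the translate $\gamma+v$ is admissible at $x+v$ for $\Omega$ and $D$. Apply \eqref{corr} to $\gamma+v$ and take the $L^2$ norm in $v$, using Minkowski's inequality.
\end{proof}

\section{Instability outside the convex hull}\label{inst}
We now construct the sequences \eqref{unstable}. They come from the powers of a single holomorphic function. Convexity of $\Omega$ is not used in the construction.

Assume that $x=0\in D\cap\Omega$, and let
\[
P=\{y\in\R^n:\ \xi_j\cdot y\le1,\ j=1,\dots,J\}
\]
be a bounded polytope with $D\subset P^\circ$. For $Z=(Z_0,Z')\in\C\times\C^n$ put $\ell_j(Z)=Z_0-\xi_j\cdot Z'$. Since $P$ is bounded, the real vectors at which all $\ell_j$ are non-negative are the vectors $\rho\,(1,p)$ with $\rho\ge0$ and $p\in P$. In particular, the $\ell_j$ have no common zero other than $0$. We define
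\[
\T=\{Z:\ \Im\ell_j(Z)>0\text{ for all }j\},\qquad
\Sigma(Z)=\Big(\sum_{j=1}^J\sqrt{\ell_j(Z)}\Big)^2\quad(Z\in\overline\T),
\]
where the roots are taken in the closed first quadrant. Note that $\R^{n+1}\subset\overline\T$.

\begin{lemma}\label{Sigma}
The function $\Sigma$ is continuous on $\overline\T$ and holomorphic in $\T$. It satisfies $\Sigma(\rho Z)=\rho\Sigma(Z)$ for $\rho>0$, $\Sigma(-\bar Z)=-\overline{\Sigma(Z)}$ and $C^{-1}|Z|\le|\Sigma(Z)|\le C|Z|$. For each $Z\in\overline\T\setminus\{0\}$, one of the following holds:

{\rm(i)} $\Im\Sigma(Z)>0$;

{\rm(ii)} $Z=\pm\rho\,(1,p)$ with $\rho>0$ and $p\in P$, and $\pm\Sigma(Z)>0$.
\end{lemma}
\begin{proof}
The symmetry follows from $\sqrt{-\bar\zeta}=i\,\overline{\sqrt\zeta}$. Numbers in one quadrant have non-negative scalar products, so $|\Sigma|\ge\sum_j|\ell_j|$, which gives the lower bound. The sum of the roots lies on an edge of the quadrant only if all roots lie on that edge. In that case all $\ell_j(Z)$ are non-negative or all are non-positive, which is (ii). The remaining claims are immediate.
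\end{proof}

Let $\A$ be the real algebra of functions $\Psi$ that are continuous on $\overline\T\setminus\{0\}$, holomorphic in $\T$, and satisfy
\[
\Psi(\rho Z)=\Psi(Z)\quad(\rho>0),\qquad\Psi(-\bar Z)=\overline{\Psi(Z)}.
\]
These functions are bounded. Moreover, $\Psi(1,p)$ is real for $p\in P^\circ$. Indeed, $s\mapsto\Psi(s,sp)$ is holomorphic in the upper half-plane and constant on rays, hence constant. Therefore $\Psi(1,p)=\Psi(-1,-p)=\overline{\Psi(1,p)}$.

Every element of $\A$ produces a function that is invisible to the scanner.

\begin{lemma}\label{null}
For $\Psi\in\A$, the function $h(y)=\Re\big[\Psi(1,y)\,\Sigma(1,y)^{-2}\big]$ has integral zero over every line that meets $P^\circ$.
\end{lemma}
\begin{proof}
Let $\Gamma=\Psi\Sigma^{-2}$. For real $Y\ne0$ we have $\Gamma(-Y)=\overline{\Gamma(Y)}$, and hence $\Re\Gamma(sY)=s^{-2}\Re\Gamma(Y)$ for all real $s\ne0$. Let $p\in P^\circ$ and $\theta\in S^{n-1}$. The function $s\mapsto\Gamma(s,sp+\theta)$ is holomorphic in the upper half-plane, continuous on its closure, and $O(|s|^{-2})$ at infinity. By Cauchy's theorem,
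\[
0=\Re\int_\R\Gamma(s,sp+\theta)\,ds=\int_\R h(p+\theta/s)\,\frac{ds}{s^2}=\int_\R h(p+t\theta)\,dt.
\]
\end{proof}

The function $h$ is not supported in $\Omega$. Taking powers of $\Psi$ makes the part outside $\Omega$ negligible.

\begin{proposition}\label{peak}
If some $\Psi\in\A$ satisfies $\Psi(1,0)>\sup_{y\in\R^n\setminus\Omega}|\Psi(1,y)|$, then $x=0$ is strongly unstable.
\end{proposition}
\begin{proof}
Write $\psi(y)=\Psi(1,y)$. After scaling, $\psi(0)>1>q_0>\sup_{\R^n\setminus\Omega}|\psi|$ for some $q_0$. Then $K=\{|\psi|\ge q_0\}$ is a compact subset of $\Omega$. Choose $r>0$ so that
\[
K+\overline{B(0,r)}\subset\Omega,\qquad D+\overline{B(0,2r)}\subset P^\circ,\qquad\psi\ge1\ \text{ on }B(0,2r).
\]
Let $h_m$ be the function of Lemma \ref{null} that belongs to $\Psi^m$, and put $A=\sup|\Psi|$. By Lemma \ref{Sigma},
\[
h_m\ge c_0>0\ \text{ on }B(0,2r),\qquad|h_m|\le CA^m,\qquad|h_m(y)|\le\frac{Cq_0^m}{(1+|y|)^2}\ \text{ off }K,
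\]
with constants independent of $m$. Lemma \ref{null} now gives, on $P^\circ\times S^{n-1}$,
\[
|X(1_Kh_m)|=|X(1_{\R^n\setminus K}h_m)|\le Cq_0^m.
\]

Let $f_m$ be the convolution of $c_0^{-1}1_Kh_m$ with a fixed non-negative mollifier of radius $r$. Then $f_m\in C_c^\infty(\Omega)$, $f_m\ge1$ on $B(0,r)$ and $\|f_m\|_{C^k}\le C_kA^m$. On $(D+B(0,r))\times S^{n-1}$, the function $Xf_m$ is bounded by $Cq_0^m$, and its $C^l$ norm is bounded by $C_lA^m$. The interpolation inequality for derivatives yields
\[
\|X_Df_m\|_{C^k}\le C_{k,l}\big(q_0^{1-k/l}A^{k/l}\big)^m,\qquad l>k.
\]
Fix $q\in(q_0,1)$. For each $k$, a sufficiently large $l$ gives \eqref{unstable}.
\end{proof}

It remains to find such a $\Psi$.

\begin{proposition}\label{negative}
For every bounded open $\Omega$, each point $x\in\Omega\setminus S$ is strongly unstable.
\end{proposition}
\begin{proof}
If $x\notin D$, we replace $D$ by $\conv(D\cup\{x\})$, which only adds data. The point $x$ is an extreme point of the new FOV and belongs to $\Omega$, so it still lies outside $S$. We may thus assume $x=0\in D$.

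Since $S$ is compact and convex, there is a vector $\xi$ with $\xi\cdot y>0$ on $D\setminus\Omega$. If the polytope $P$ is close enough to $D$, the same inequality holds on $P\setminus\Omega$. Scale $\xi$ so that $1+\xi\cdot y>0$ on $P$, and choose $\beta>0$ with $\xi\cdot y\ge\beta$ on $P\setminus\Omega$. Put
\[
\eta(Z)=\frac{Z_0}{Z_0+\xi\cdot Z'+\delta\,\Sigma(Z)},\qquad\delta=\frac{\beta}{2J^2}.
\]
On $\overline\T$ we have $\Im(Z_0+\xi\cdot Z')\ge0$. In case (i) of Lemma \ref{Sigma}, the denominator therefore has positive imaginary part. In case (ii), $Z_0+\xi\cdot Z'$ and $\Sigma(Z)$ are real and of the same sign. So the denominator does not vanish on $\overline\T\setminus\{0\}$, and $\eta\in\A$.

Since $\Sigma(1,0)=J^2$, we have $\eta_0:=\eta(1,0)=(1+\beta/2)^{-1}$. For $y\in\R^n\setminus\Omega$, the values $\eta(1,y)$ behave as follows:
\begin{itemize}
\item if $y\notin P$, then $\eta(1,y)$ is not real, by Lemma \ref{Sigma};
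\item if $y\in P$, then $0<\eta(1,y)\le(1+\beta)^{-1}<\eta_0$;
\item $\eta(1,y)\to0$ as $|y|\to\infty$, by homogeneity of the denominator.
\end{itemize}
These values, their conjugates and $0$ form a compact set $Y\subset\C$ that misses the ray $[\eta_0,\infty)$. Thus $\eta_0$ lies in the unbounded component of $\C\setminus Y$. By Runge's theorem there is a polynomial $Q$ with $Q(\eta_0)=1$ and $\max_Y|Q|<1$. Replacing $Q(\zeta)$ by $\frac12(Q(\zeta)+\overline{Q(\bar\zeta)})$, we may take its coefficients to be real. Then $\Psi=Q(\eta)$ belongs to $\A$, and Proposition \ref{peak} applies.
\end{proof}

Theorem \ref{positive} and Proposition \ref{negative} together give our main result.

\begin{theorem}\label{main}
Let $n\ge2$, let $\Omega\subset\R^n$ be bounded, open and convex, and let $D$ be a compact convex FOV with non-empty interior. A point $x\in\Omega$ is stable if and only if
\[
x\in\conv(D\setminus\Omega).
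\]
Every stable point satisfies \eqref{est}, and every other point of $\Omega$ is strongly unstable.
\end{theorem}

The instability holds a fortiori for any acquisition whose rays all meet $D$, such as truncated cone-beam data from an arbitrary source trajectory. The positive part assumes that all lines through $D$ are available. It makes no claim about three-dimensional data with sources confined to a curve.

\section{Objects with non-convex support}\label{nonconvex}
For non-convex $\Omega$ the construction of Section \ref{curves} is not available. The main result of this section is that analytic discs nevertheless account for all stable points. Let $D_\delta=D+B(0,\delta)$ and, for fixed $x\in\Omega$,
\[
N_\delta=\{z\in\C^n:\ \dist(z,\R^n\setminus\Omega)<\delta\ \text{ or }\ |z-x|>1/\delta\}.
\]

\begin{definition}
The point $x$ satisfies the \emph{disc condition} if for every $\delta>0$ there is a map $\gamma$, holomorphic near $\overline\UD$, such that $\gamma(0)=x$, $\gamma(\overline\UD)\subset T(D_\delta)$, and the set $\{\tau\in\partial\UD:\gamma(\tau)\notin N_\delta\}$ has normalized arc length less than $\delta$.
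\end{definition}

We use two classical results on a domain $U\subset\C^n$. The first is Poletsky's theorem \cite{poletsky}. If $\chi$ is bounded and upper semicontinuous on $U$, then
\begin{equation}\label{pol}
V(z)=\inf_\gamma\frac1{2\pi}\int_0^{2\pi}\chi\big(\gamma(e^{i\vartheta})\big)\,d\vartheta
\end{equation}
is plurisubharmonic on $U$. The infimum runs over the maps $\gamma$ that are holomorphic near $\overline\UD$ and satisfy $\gamma(\overline\UD)\subset U$, $\gamma(0)=z$. The second is \cite[Theorem 4.3.4]{hormander}. If $U$ is pseudoconvex, the hulls of a compact subset with respect to plurisubharmonic and to holomorphic functions on $U$ coincide.

\begin{theorem}\label{general}
Let $\Omega\subset\R^n$ be any bounded open set and $x\in\Omega$. If $x$ satisfies the disc condition, then \eqref{est} holds. Otherwise $x$ is strongly unstable.
\end{theorem}
\begin{proof}
Assume the disc condition, and let $u=E(\pm f-\epsilon b)$ be as in Lemma \ref{barrier}. This function is continuous on $\C^n\cup\{\infty\}$ and non-positive on $(\R^n\setminus\Omega)\cup\{\infty\}$. Hence $\limsup_{\delta\to0}\sup_{N_\delta}u\le0$. For small $\delta$ it is plurisubharmonic on $T(D_\delta)$, and the sub-mean value inequality on the disc gives
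\[
u(x)\le\max\big(0,\sup_{N_\delta}u\big)+\delta\sup|u|.
\]
Thus $u(x)\le0$, and \eqref{est} follows as in Proposition \ref{disc}.

Now suppose that no disc exists for some $\delta$. By Proposition \ref{negative} we may assume $x=0\in D$. Choose the polytope of Section \ref{inst} with $P\subset D_\delta$, and let $U=T(P^\circ)$. Define $V$ by \eqref{pol}, with $\chi$ the indicator function of $U\setminus N_\delta$. Then $V$ is plurisubharmonic and $V(0)\ge\delta$. Constant discs show that $V=0$ on $U\cap N_\delta$.

To pass from $U$ to the algebra $\A$, we use the map
\[
\Phi(Z)=\frac{Z'}{Z_0+\epsilon\Sigma(Z)},\qquad Z\in\overline\T\setminus\{0\},
\]
with $\epsilon>0$ small. The vector $W=(Z_0+\epsilon\Sigma(Z),Z')$ satisfies $\ell_j(W)=\ell_j(Z)+\epsilon\Sigma(Z)$. In case (i) of Lemma \ref{Sigma} we get $W\in\T$, so $\Phi(Z)\in U$ by Lemma \ref{tube}(b). In case (ii), all $\ell_j(\pm W)$ are positive, so $\Phi(Z)\in P^\circ\subset U$. Hence $\Phi$ is a continuous map into $U$, and its image is compact by homogeneity. It is holomorphic in $\T$, and it satisfies $\Phi(-\bar Z)=\overline{\Phi(Z)}$ and $\Phi(1,0)=0$.

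Let $K\subset U$ be the closure of the set of points $\Phi(1,y)$, $y\in\R^n\setminus\Omega$, and their conjugates. We claim that $K\subset N_\delta$ for small $\epsilon$. On $|y|\le8/\delta$, the map $\Phi(1,y)$ converges uniformly to $y$ as $\epsilon\to0$. For $|y|\ge8/\delta$ and $C\epsilon\le\min(1,\delta/4)$, the bound $|\Sigma(1,y)|\le C(1+|y|)$ gives
\[
|\Phi(1,y)|\ge\frac{|y|}{1+C\epsilon(1+|y|)}\ge\frac2\delta.
\]
This proves the claim.

Therefore $V(0)>0=\max_KV$. Since $U$ is pseudoconvex, there is a holomorphic function $F$ on $U$ with $F(0)=1>\max_K|F|$. Both $U$ and $K$ are invariant under conjugation, so we may symmetrize $F$ to have $F(\bar z)=\overline{F(z)}$. Then $\Psi=F\circ\Phi$ belongs to $\A$ and satisfies the assumption of Proposition \ref{peak}.
\end{proof}

\section{Illustration}\label{examples}
We apply the results to five configurations.

\textit{Truncation at one or two sides.} Let $n=2$ and let $\Omega$ be convex. If $D\setminus\Omega$ has at most two components, every point of $S$ lies on a segment with both ends in $D\setminus\Omega$ \cite{hr}. Hence DBP with Tricomi's formula already reaches every stable point. For two overlapping discs, the stable region is the part of $D\cap\Omega$ that is cut off by the common chord, on the side where $D$ leaves the object. The rest of the overlap is strongly unstable.

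\textit{A triangle in a disc.} Let $\Omega$ be the open unit disc, and let $D$ be the triangle whose vertices are the cube roots of unity. The edges are the only chords of $\Omega$ contained in $D$. Only six points outside $\Omega$ see the object without truncation, so the virtual fan-beam method does not apply either. Yet $S=D$. For $x=0$ and $a_k=e^{2\pi ik/3}$, the equations \eqref{equil} are solved by $\varphi_k=\pi k/3$ and $c=0$. The curve is
\[
\gamma(\tau)=\frac{\big(\tau^2+\tau,\ i(\tau^2-\tau)\big)}{1+\tau^3},\qquad
\gamma(e^{2i\varphi})=\frac{(\cos\varphi,\,-\sin\varphi)}{\cos3\varphi},
\]
and \eqref{corr} becomes
\[
f(0)=f_g(0)-\frac1\pi\int_0^\pi f_g\Big(\frac{(\cos\varphi,\,\sin\varphi)}{\cos3\varphi}\Big)\,d\varphi.
\]
Thus one may extrapolate the truncated sinogram smoothly in any way and apply FBP. Subtracting the average of the image over a cubic curve then removes the truncation error at the center exactly.

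\textit{A tetrahedron in a ball.} Let $\Omega$ be the open unit ball in $\R^3$, and let $D$ be the regular tetrahedron with vertices $a_k=3^{-1/2}(\sqrt2\cos\frac{\pi k}2,\sqrt2\sin\frac{\pi k}2,(-1)^k)$. Again $S=D$. At the center, $\varphi_k=\pi k/4$ and $c=0$ give the quartic
\[
\gamma(\tau)=\frac{\big(\sqrt2(\tau^3+\tau),\ i\sqrt2(\tau^3-\tau),\ 2\tau^2\big)}{\sqrt3\,(1+\tau^4)},
\]
for which $|\gamma(e^{2i\varphi})|=1/|\cos4\varphi|\ge1$. A plane through an interior point $x$ of $D$ contains at most two vertices. By Theorem \ref{main}, the point $x$ is strongly unstable for the two-dimensional problem in that plane. The three-dimensional problem is therefore stable at $x$ although every planar section through $x$ is unstable.

\textit{A ball in a cube.} Let $\Omega=(-1,1)^n$ and let $D$ be the closed unit ball. The FOV only touches the faces of the object. These $2n$ points of contact make the whole set $\{x\in\Omega:|x_1|+\dots+|x_n|\le1\}$ stable. If the radius of $D$ is decreased by any amount, no stable point is left.

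\textit{The interior problem with a known subregion.} Let $D$ lie inside a bounded open set $\Omega_0$, and suppose that the object is known on a closed ball $K\subset D$. This knowledge restores uniqueness in the FOV \cite{kcnd}. The difference of two candidate objects is supported off $K$, so we take $\Omega=\Omega_0\setminus K$. Then $S=K$, and by Proposition \ref{negative} every point of $\Omega$ is strongly unstable. A known ball thus gives uniqueness, but it gives Lipschitz stability at no point outside it.

\end{document}
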